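\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\aact{a_{\rm act}}
\def\uact{u_{\rm act}}

\begin{document}

\title{On contractivity of a fixed point scheme for a nonlinear diffusion term in a parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coefficient $a$ in $u_t-\nabla\cdot(a(u)\nabla u)=r$ can be recovered from final time data by an iteration due to Kaltenbacher and Rundell. We give a short proof of their theorem that this iteration contracts in $C^{2+\alpha}$ when the final time is large. Subtracting a quasi-stationary profile from the Kirchhoff transform of $u$ reduces all long time estimates to one elementary lemma on the operator $\partial_t-c\triangle$. The starting guess need not be close to the solution. The original proof uses an integrability condition that its statement omits. We assume a weaker form of this condition and show by examples that the statement is false without it.
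\end{abstract}

\leftline{\small\qquad\quad\textbf{AMS classification:} 35R30, 35K20, 35K59.}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded domain with $C^2$ boundary. Our concern is the recovery of the coefficient $a$ in
\begin{equation}\label{pde}
u_t-\nabla\cdot(a(u)\nabla u)=r(x,t)\ \mbox{ in }\Omega,\qquad u=b(x,t)\ \mbox{ on }\partial\Omega,\qquad u(0)=u_0
\end{equation}
from the values of $g=u(\cdot,T)$ near a curve $\Sigma\subset\overline\Omega$.

Kaltenbacher and Rundell \cite{KR} obtained a fixed point scheme for $a$ by restricting the equation to $\Sigma\times\{T\}$. Their main result, \cite[Theorem 4.1]{KR}, is that this scheme contracts in $C^{2+\alpha}$ near the actual coefficient $\aact$ if $r_t$ and $b_t$ decay exponentially and $T$ is large. Their proof differentiates the error equation in time, expands the Laplacian of the resulting products into terms carrying up to three derivatives of $\aact$, and absorbs these into a maximal regularity estimate whose constant must be uniform in time. We know of no other proof.

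We keep their scheme, and their idea that the small factor comes from the decay of $u_t$, but change the unknown. Let $A'=a$ and let $\psi(t)$ solve $-\triangle\psi=r(t)$ with boundary values $A(b(t))$. Then $w=A(u)-\psi$ vanishes on $\partial\Omega$ and
\[
\triangle w=u_t,\qquad w_t-a(u)\triangle w=-\psi_t .
\]
The forcing term decays, and hence so does $u_t$. The difference of two such functions $w$, and the time integral of this difference, solve equations of the same form. Three applications of one lemma thus make up the long time analysis, and a local estimate near $t=T$ supplies the H\"older norm. No term has to be absorbed, so the initial error need not be small.

The statement in \cite{KR} needs one correction. It asks that the data decay in $L^p$ based norms for some $p>d/2$ with $\alpha\ge1-2/p$. The embedding step of its proof, however, takes $p$ so large that $1-2\theta>d/p+\alpha$ for some $\theta>1/p$, that is,
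\begin{equation}\label{plarge}
p>(d+2)/(1-\alpha),
\end{equation}
and this excludes $\alpha\ge1-2/p$. We allow all $p>d/2$ and $0<\alpha<1$, but add a bound on the data for $T-1<t<T$, which is automatic under \eqref{plarge}. Without this bound the assertion fails for every pair $(p,\alpha)$ in the printed range.

The transformation $u\mapsto A(u)$ is Kirchhoff's. It was used for an inverse problem by Cannon and DuChateau \cite{CD} and for the forward problem in \cite{KR}. Egger, Pietschmann and Schlottbom \cite{EPS} pass from the stationary to the time dependent problem in recovering $a(u)$ from boundary measurements. Integrating a difference of solutions in time is a device from Oleinik's uniqueness proof for the filtration equation, see \cite{V}, and is closely related to the duality method of Pierre and Schmitt \cite{PS}. For final time data and $a=a(x)$ we refer to Triki \cite{Tr} and to Lin and Lin \cite{LL}.

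Section~\ref{setup} describes the scheme and the assumptions. Section~\ref{forward} treats the forward problem, and contractivity and uniqueness are proven in section~\ref{contr}. The last section, which the proof does not use, contains the counterexamples.

\section{The scheme and the assumptions}\label{setup}

Fix $\alpha\in(0,1)$. Let $\aact\ge\underline a>0$ belong to the Banach space $C^{2+\alpha}(\R)$, write $u(\cdot\,;a)$ for the solution of \eqref{pde}, and put
\[
g=u(\cdot,T;\aact),\qquad \Sigma=\vec x([0,1]),\qquad J=g(\Sigma),\qquad \xi=\vec x\circ(g\circ\vec x)^{-1}:J\to\Sigma .
\]
We take $T\ge1$ and assume the following, with $K,\kappa,\mu>0$ and finite exponents $p,s\ge1$ that do not depend on $T$. Here $W_\ell(Q)$ is the space of $y$ with $y,\,y_t,\,\nabla y,\,\nabla^2y\in L^\ell(Q)$.
\begin{itemize}
\item[(A1)] $u_0\in C^2(\overline\Omega)$, $u_0=b(0)$ on $\partial\Omega$, $r(0)\in L^\infty(\Omega)$, $p>d/2$ and
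\[
\|r_t(t)\|_{L^p(\Omega)}+\|b_t(t)\|_{W^{2-1/p,p}(\partial\Omega)}\le Ke^{-\mu t},\qquad t>0 .
\]
\item[(A2)] $\|g\|_{C^{3+\alpha}(\overline\Omega)}+\|\vec x\|_{C^2([0,1])}\le K$ and $|(g\circ\vec x)'|\ge\kappa$.
\item[(A3)] $s>(d+2)/(1-\alpha)$, and on $P=\Omega\times(T-1,T)$ there is a function $h$ with lateral trace $b_t$ such that $\|r_t\|_{L^s(P)}+\|h\|_{W_s(P)}\le K$.
\end{itemize}
Conditions (A1) and (A2) are among the hypotheses of \cite{KR}, where the uniformity of (A2) in $T$ is tacit. That paper also assumes
\begin{equation}\label{third}
e^{\mu t}b_t\in W^{1-1/(2p),p}(0,\infty;L^p(\partial\Omega)).
\end{equation}
The lateral trace space of $W_p$ is $W^{1-1/(2p),p}(L^p(\partial\Omega))\cap L^p(W^{2-1/p,p}(\partial\Omega))$, see \cite{DHP}. So the hypotheses of \cite{KR} with \eqref{plarge} give (A3) with $s=p$.

The value of $\aact$ at one point $\tau_0\in J$ and its values outside $J$ are regarded as known. The update $a_{k+1}$ is defined on $J$ by the linear initial value problem
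\begin{equation}\label{iter}
|\nabla g(\xi)|^2\,a_{k+1}'+\triangle g(\xi)\,a_{k+1}=u_t(\xi,T;a_k)-r(\xi,T),\qquad a_{k+1}(\tau_0)=\aact(\tau_0).
\end{equation}
Each iterate, including $a_0$, is continued to $\R$ in any way such that
\begin{equation}\label{ext}
\|a_k-\aact\|_{C^{2+\alpha}(\R)}\le K\|a_k-\aact\|_{C^{2+\alpha}(J)} .
\end{equation}
This covers the case analysed in \cite{KR}, where the iterates solve \eqref{iter} on $J$ and join $\aact$ smoothly outside. (A smoothing projection is mentioned there but does not enter the proof.) One can always achieve \eqref{ext}, with an absolute constant and from known quantities: on either side of $J$, add to $\aact$ the quadratic Taylor polynomial of $a_k-\aact$ at the endpoint, times a fixed cutoff.

\section{Well-posedness and decay for the forward problem}\label{forward}

Fix $0<m\le M$ and let
\[
\mathcal A=\{a:\ a\ge m,\ \|a\|_{C^{2+\alpha}(\R)}\le M\},\qquad Q_n=\Omega\times(n,n+1),\quad n=0,1,\dots
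\]
The exponent $\ell\in[s,\infty)$ is arbitrary. Constants $C$ may depend on it, but never on $T$, $n$ or $a\in\mathcal A$.

\subsection{Linear estimates}

Let $L_c=\partial_t-c\triangle$, where $c(x,t)$ is continuous and $m\le c\le M$, and let $Q=\Omega\times(t_0,t_1)$. Besides the $W^{2,p}$ theory of the Dirichlet Laplacian, we use four textbook facts.
\begin{itemize}
\item[(i)] \emph{Maximum principle} \cite[Theorem 7.1]{L}. If $y\in W_\ell(Q)$ and $y\le0$ on the parabolic boundary, then $y\le C\|(L_cy)^+\|_{L^\ell(Q)}$.
\item[(ii)] \emph{Krylov--Safonov estimate} \cite[Chapter VII]{L}. There are $\beta,C>0$, depending only on $\Omega,m,M$, such that every $y\in W_\ell(Q)$ vanishing on $\partial\Omega$ satisfies
\[
\|y\|_{C^{\beta,\beta/2}(\overline Q)}\le C\bigl(\|y\|_{L^\infty(Q)}+\|L_cy\|_{L^\infty(Q)}+\|y(t_0)\|_{C^1(\overline\Omega)}\bigr).
\]
\item[(iii)] \emph{$L^\ell$ theory} \cite[Theorem IV.9.1]{LSU}. For $f\in L^\ell(Q)$ and $H\in W_\ell(Q)$ there is a unique $y\in W_\ell(Q)$ with $L_cy=f$ and $y=H$ on the parabolic boundary, and $\|y\|_{W_\ell}\le C(\|f\|_{L^\ell}+\|H\|_{W_\ell})$.
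\item[(iv)] \emph{Embedding} \cite[Lemma II.3.3]{LSU}. Since $s>(d+2)/(1-\alpha)$, there is $\theta\in(0,1)$ with
\[
\max_t\|y(t)\|_{C^{1+\alpha}(\overline\Omega)}\le C\|y\|_{W_s(Q)}^{1-\theta}\|y\|_{L^s(Q)}^{\theta}.
\]
\end{itemize}
The constants in (i), (iii) and (iv) depend on $t_1-t_0$, and only that in (iii) depends on the modulus of continuity of $c$. If $y\in W_\ell(Q)$ equals $H$ only on the lateral boundary, then (iii) applied to $(t-t_0)y$ gives, for fixed $t'-t_0>0$,
\begin{equation}\label{local}
\|y\|_{W_\ell(\Omega\times(t',t_1))}\le C\bigl(\|L_cy\|_{L^\ell(Q)}+\|y\|_{L^\ell(Q)}+\|H\|_{W_\ell(Q)}\bigr).
\end{equation}

Choose $R$ with $\varphi(x):=R^2-|x|^2\ge1$ on $\Omega$ and put $\lambda=2dm/R^2$, so that $L_c(e^{-\lambda t}\varphi)\ge0$. After decreasing $\mu$ we may assume $\mu<\lambda$.

\begin{lemma}\label{decay}
Let $c$ be uniformly continuous on $\overline\Omega\times[0,\infty)$ and $\nu\in\{0,\mu\}$. Let $y$ be of class $W_\ell$ on bounded time intervals and vanish on $\partial\Omega$. If
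\[
\|\triangle y(0)\|_{L^\ell(\Omega)}\le F\quad\mbox{and}\quad\|L_cy\|_{L^\ell(Q_n)}\le Fe^{-\nu n}\ \mbox{ for all }n,
\]
then $\|y\|_{W_\ell(Q_n)}\le CFe^{-\nu n}$, where $C$ depends on $c$ only through $m$, $M$ and its modulus of continuity.
\end{lemma}

\begin{proof}
Let $N_n=\max|y(\cdot,n)|/\varphi$, so that $N_0\le CF$. Applying (i) to $\pm y-N_ne^{-\lambda(t-n)}\varphi$ gives
\[
|y|\le N_ne^{-\lambda(t-n)}\varphi+CFe^{-\nu n}\quad\mbox{on }Q_n .
\]
Thus $N_{n+1}\le e^{-\lambda}N_n+CFe^{-\nu n}$, and since $\nu<\lambda$ we get $|y|\le CFe^{-\nu n}$ on $Q_n$. Now use \eqref{local} on $\Omega\times(n-1,n+1)$ if $n\ge1$, and (iii) with $H=y(0)$ if $n=0$.
\end{proof}

\subsection{A change of the unknown}

For $a\in\mathcal A$ let $A(\tau)=\int_0^\tau a$ and define $\psi(t)\in C(\overline\Omega)$ by
\[
-\triangle\psi(t)=r(t)\ \mbox{ in }\Omega,\qquad\psi(t)=A(b(t))\ \mbox{ on }\partial\Omega .
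\]
This is the Green potential of $r(t)$ plus a harmonic function. As $p>d/2$, the spaces $W^{2,p}(\Omega)$ and $W^{2-1/p,p}(\partial\Omega)$ embed compactly into the continuous functions. By (A1) and the maximum principle, all $\psi(t)$ with $t\ge0$, $a\in\mathcal A$ therefore lie in one compact subset of $C(\overline\Omega)$, and
\begin{equation}\label{psi}
|\psi_t|\le Ce^{-\mu t}.
\end{equation}
In particular $\psi$ is bounded and uniformly continuous, uniformly in $a$.

By a solution of \eqref{pde} we mean a distributional solution that is continuous up to the parabolic boundary and has $u_t\in L^\ell$ on bounded time intervals for all $\ell<\infty$. Put
\[
w=A(u)-\psi,\qquad c=a(u)=a(A^{-1}(w+\psi)).
\]
The differential equation says $u_t=\triangle w$, while $cu_t=w_t+\psi_t$. Hence, by elliptic regularity, $u$ is a solution if and only if $w$ is of class $W_\ell$ for all $\ell$ and
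\begin{equation}\label{w}
L_cw=-\psi_t,\qquad w=0\ \mbox{ on }\partial\Omega,\qquad w(0)=w_0:=A(u_0)-\psi(0).
\end{equation}
Here $|\triangle w_0|=|\triangle A(u_0)+r(0)|\le C$, so $w_0$ is bounded in $W^{2,\ell}(\Omega)\subset C^1(\overline\Omega)$.

For existence on a bounded time interval, take a continuous $\tilde w$ and solve \eqref{w} with $c=a(A^{-1}(\tilde w+\psi))$ by (iii). By (i), the solution depends continuously on $\tilde w$ in the maximum norm and satisfies
\begin{equation}\label{sup}
|w|\le\|w_0\|_{L^\infty}+\int_0^\infty\|\psi_t\|_{L^\infty}\,dt\le C .
\end{equation}
By (ii), its H\"older norm is bounded independently of $\tilde w$, $a$ and the length of the interval. Schauder's theorem gives a fixed point, which obeys the same bounds.

Next let $u_*$ be a solution for a second coefficient $a_*\in\mathcal A$. A star marks the quantities belonging to it and a hat marks differences, as in $\hat u=u-u_*$. We have
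\begin{equation}\label{what}
\hat w=\bar c\,\hat u+\hat A(u_*)-\hat\psi,\qquad\bar c=\int_0^1a(u_*+\vartheta\hat u)\,d\vartheta\in[m,M].
\end{equation}
The function $Y=\int_0^t\hat w$ vanishes on the parabolic boundary and has $\triangle Y=\hat u$. So \eqref{what} reads
\begin{equation}\label{Y}
L_{\bar c}Y=\hat A(u_*)-\hat\psi .
\end{equation}
If $a=a_*$, the right hand side is zero and (i) gives $u=u_*$. The solutions on bounded intervals therefore fit together. Applying Lemma~\ref{decay} to \eqref{w}, with \eqref{psi}, we arrive at the following result.

\begin{proposition}
Under {\rm(A1)}, problem \eqref{pde} has a unique solution for each $a\in\mathcal A$. These solutions have a common bound and a common modulus of continuity on $\overline\Omega\times[0,\infty)$, and
\begin{equation}\label{dec1}
\|w\|_{W_\ell(Q_n)}+\|u_t\|_{L^\ell(Q_n)}\le Ce^{-\mu n}.
\end{equation}
\end{proposition}

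\section{Contractivity of the final time iteration}\label{contr}

Let $a$ and $a_*=\aact$ lie in $\mathcal A$ and put $\delta=\|\hat a\|_{C^{2+\alpha}(\R)}\le2M$. We shall show that, with $\gamma=\theta\mu$,
\begin{equation}\label{key}
\|\hat u_t(T)\|_{C^{1+\alpha}(\overline\Omega)}\le C\delta e^{-\gamma T}.
\end{equation}

\paragraph{Decay in $L^\ell$.}
This step uses only (A1). The function $\hat\psi$ is harmonic with boundary values $\hat A(b)$, so $|\hat\psi|\le C\delta$ and $|\hat\psi_t|\le C\delta e^{-\mu t}$. Lemma~\ref{decay} with $\nu=0$, applied to \eqref{Y}, gives $\|\hat u\|_{L^{2\ell}(Q_n)}\le C\delta$. The same bound holds for $\hat c$, because $|\hat c|\le M|\hat u|+\delta$. Subtracting the two equations \eqref{w} gives
\[
L_c\hat w=\hat c\,u_{*t}-\hat\psi_t,\qquad|\triangle\hat w(0)|=|\triangle\hat A(u_0)|\le C\delta .
\]
By H\"older's inequality and \eqref{dec1} with exponent $2\ell$, the lemma applies with $\nu=\mu$ and $F=C\delta$. Since $\hat u_t=\triangle\hat w$,
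\begin{equation}\label{dec2}
\|\hat w\|_{W_\ell(Q_n)}+\|\hat u_t\|_{L^\ell(Q_n)}\le C\delta e^{-\mu n}.
\end{equation}
In particular $|\hat w|\le C\delta$, and then \eqref{what} yields
\begin{equation}\label{unif}
|\hat u|+|\hat c|+|a'(u)-a_*'(u_*)|\le C\delta .
\end{equation}

\paragraph{Regularity near the final time.}
Let $P_j=\Omega\times(T-1/j,T)$ and extend $b$ to $P_1=P$ as $g-\int_t^Th$. Both $b$ and $h$ are bounded in $W_s(P_1)$, so by (iv) they and their gradients are uniformly bounded. The product rule then gives $\|f(b)h\|_{W_s(P_1)}\le C\|f\|_{C^2(\R)}$ for any $f$.

Consider $v=A(u)_t=cu_t=w_t+\psi_t$. Differentiating $v=c(\triangle A(u)+r)$ in time gives
\begin{equation}\label{v}
L_cv=c\,r_t+a'(u)u_t^2,\qquad v=a(b)h\ \mbox{ on }\partial\Omega .
\end{equation}
By (A3), \eqref{psi} and \eqref{dec1} with $\ell=2s$, both $v$ and the right hand side are bounded in $L^s(P_1)$. Thus \eqref{local} gives $\|v\|_{W_s(P_2)}\le C$, and likewise for $v_*$.

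To justify this differentiation, let $D$ be the backward difference quotient in time with step $\tau<1/4$. Elliptic regularity and (A3) give $\psi_t\in L^s(T-1,T;W^{2,s}(\Omega))$, so $DA(u)=Dw+D\psi$ is of class $W_s$ for $T-3/4<t<T$. It satisfies $L_cDA(u)=c\,Dr+(Dc)\,u_t(\cdot-\tau)$, and its boundary values are a time average of $a(b)h$. Hence \eqref{local} bounds it uniformly in $\tau$, and we let $\tau\to0$.

Subtracting the two equations \eqref{v} gives $\hat v=\hat a(b)h$ on $\partial\Omega$ and
\[
L_c\hat v=\hat c\,(\triangle v_*+r_t)+\bigl(a'(u)-a_*'(u_*)\bigr)u_{*t}^2+a'(u)(u_t+u_{*t})\,\hat u_t .
\]
By the bound on $v_*$ and \eqref{dec1}, \eqref{dec2}, \eqref{unif}, each term has norm at most $C\delta$ in $L^s(P_2)$. Moreover $v_*=w_{*t}+\psi_{*t}$ and $\hat v=\hat w_t+\hat\psi_t$ have norms at most $Ce^{-\mu T}$ and $C\delta e^{-\mu T}$ in $L^s(P_1)$. So \eqref{local} gives $\|\hat v\|_{W_s(P_3)}\le C\delta$, and (iv) gives
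\begin{equation}\label{vT}
\|v_*(T)\|_{C^{1+\alpha}}\le Ce^{-\gamma T},\qquad\|\hat v(T)\|_{C^{1+\alpha}}\le C\delta e^{-\gamma T}.
\end{equation}

We return from $v$ to $u_t=v/c$ at $t=T$, where $u_*=g$. Put
\[
z=A(u)-A(g)=\hat w+\bigl(\hat\psi-\hat A(g)\bigr).
\]
The last bracket vanishes on $\partial\Omega$ and its Laplacian is bounded by $C\delta$. With \eqref{dec2} and (iv) this shows $\|z\|_{C^{1+\alpha}}\le C\delta$. The function $B=1/(a\circ A^{-1})$ is bounded in $C^{2+\alpha}(\R)$, and $1/c=B(A(g)+z)$. Therefore
\[
\hat u_t=B(A(g)+z)\,\hat v+\Bigl(z\int_0^1B'(A(g)+\vartheta z)\,d\vartheta-\frac{\hat a(g)}{a(g)a_*(g)}\Bigr)v_* .
\]
Products and compositions preserve $C^{1+\alpha}$ bounds, so \eqref{vT} implies \eqref{key}.

\paragraph{The iteration.}
As $u_t$ and $u_{*t}$ are continuous up to $t=T$, the differential equation holds at that time. In particular $\aact$ is a fixed point of \eqref{iter}. With $a=a_k\in\mathcal A$, the new error $\hat a_+=a_{k+1}-\aact$ thus solves
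\begin{equation}\label{ode}
|\nabla g(\xi)|^2\,\hat a_+'+\triangle g(\xi)\,\hat a_+=\hat u_t(\xi,T),\qquad\hat a_+(\tau_0)=0 .
\end{equation}
By (A2), $\xi$ is bounded in $C^2(J)$, both coefficients are bounded in $C^{1+\alpha}(J)$, $|\nabla g(\xi)|\ge\kappa/K$ and $|J|\le2K$. Gronwall's inequality bounds $\hat a_+$, and the equation then bounds its derivatives in turn. With \eqref{key} and \eqref{ext} we obtain
\[
\|\hat a_+\|_{C^{2+\alpha}(J)}\le C\|\hat u_t(T)\|_{C^{1+\alpha}(\overline\Omega)}\le q\,\|\hat a\|_{C^{2+\alpha}(J)},\qquad q=C_0e^{-\gamma T}.
\]
Given $\rho>0$ and $0<m\le\underline a/2$, take $M=\|\aact\|_{C^{2+\alpha}(\R)}+K\rho$, and then $T$ so large that $q<1$ and $Kq\rho\le\underline a/2$. If $a_k\in\mathcal A$ has error at most $\rho$ on $J$, then $a_{k+1}$ has error at most $q\rho$ on $J$ and $Kq\rho$ on $\R$. Hence $a_{k+1}\in\mathcal A$, and induction proves the following theorem.

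\begin{theorem}\label{main}
Let $\aact\in C^{2+\alpha}(\R)$, $\aact\ge\underline a>0$, and assume {\rm(A1)--(A3)}. For any $\rho>0$ and $0<m\le\underline a/2$ there are $C_0,\gamma,T_0>0$, independent of $T$, with the following property. If $T\ge T_0$, $a_0\ge m$ and $\|a_0-\aact\|_{C^{2+\alpha}(J)}\le\rho$, then the iteration \eqref{iter}, \eqref{ext} is well defined and for all $k\ge0$
\[
\|a_{k+1}-\aact\|_{C^{2+\alpha}(J)}\le q\,\|a_k-\aact\|_{C^{2+\alpha}(J)},\qquad q=C_0e^{-\gamma T}<1 .
\]
\end{theorem}

For $\rho\le\underline a/(2K)$ the condition $a_0\ge m$ is automatic, and we recover the local assertion of \cite{KR}. Any coefficient with the same data is a fixed point of \eqref{iter}, which gives uniqueness.

\begin{corollary}
For $T\ge T_0$, among the coefficients admitted as $a_0$ in Theorem~\ref{main}, only $\aact$ takes the prescribed value at $\tau_0$ and reproduces $g$ near $\Sigma$.
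\end{corollary}

\begin{remark}
The hypotheses $\aact\in C^3$, $u_0\in W^{4-2/p,p}$ and $r_t(0)\in W^{2-2/p,p}$ of \cite{KR} were not needed, nor were its first order compatibility conditions. Bounds on $\aact$ at infinity are also immaterial. Indeed, the bound on $u$ that follows from \eqref{sup} involves only $m$ and the values of $a$ on a fixed compact interval, so the coefficients may be modified outside a larger one.
\end{remark}

\section{Counterexamples without (A3)}\label{counter}

Let $p>d/2$, $p\ge1$. Take a smooth convex $\Omega\subset\{0<x_1<1\}$ whose boundary lies in $\{x_1=0\}$ near the origin and which contains the open segment from $0$ to $e_1$. Let $\Sigma$ be the closed segment, let $\aact=1$, and define $u_0$, $b$, $r$ by prescribing the solution
\[
\uact=\eta(t)\,x_1+\epsilon\sum_{j\ge2}e^{-j}(\chi V)(x,t-j).
\]
Here $\eta$ increases smoothly from $0$ near $t=0$ to $1$ for $t\ge1$, and $\epsilon>0$ is small. The smooth cutoff $\chi\ge0$ has small support and equals $1$ near $(x^*,0)$, where $x^*\in\Sigma$. The function $V$, chosen below, vanishes at $t=0$.

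For $T=2,3,\dots$ we have $g=x_1$ and $J=[0,1]$, and \eqref{ode} becomes $a_1'(\tau)=\hat u_t(\tau e_1,T)$. All data vanish near $t=0$, so the conditions of \cite{KR} at that time hold. For $t\ge1$ the function $\uact(t)$ will be $C^1$ close to $x_1$, with boundary values in $J$. It then has no interior extrema, so its range lies in $J$, as \cite{KR} requires.

We shall choose $a_0$ so that, for $u=u(\cdot\,;a_0)$, the coefficient $a_0(u)$ equals a constant $\omega\ne1$ near $(x^*,T)$. Suppose that $L_\omega\tilde V-L_1V$ is independent of $t$ for $t<0$, and that $\tilde V=V$ on $\partial\Omega$ near $x^*$. Then the time derivative of $u-\epsilon e^{-T}\tilde V(\cdot,\cdot-T)$ is annihilated by $L_\omega$ near $(x^*,T)$ for $t<T$, after odd reflection if $x^*=0$. It is therefore smooth up to $t=T$, and near $x^*$
\begin{equation}\label{sing}
\hat u_t(\cdot,T)=\epsilon e^{-T}(\tilde V_t-V_t)(\cdot,0)+\mbox{a smooth function}.
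\end{equation}

\paragraph{An interior singularity.}
Let $\alpha>1-d/p$, choose $\max\{1,2-d/p\}<\sigma<1+\alpha$, and put $x^*=e_1/2$. Let $f$ have compact support, equal $|x-x^*|^\sigma$ near $x^*$, and be smooth elsewhere. Then $f\in W^{2,p}(\R^d)\cap C^1(\R^d)$. With the heat semigroup on $\R^d$, put
\[
V=\int_0^te^{|\tau|\triangle}f\,d\tau,\qquad\mbox{so that}\qquad V_t=e^{|t|\triangle}f,\quad\triangle V={\rm sgn}(t)(V_t-f).
\]
These formulas show that $r\in C^{\alpha,\alpha/2}$ and that (A1) and \eqref{third} hold with any $\mu<1$. Let $a_0=1+(\omega-1)\zeta$, where $\zeta\in C_c^\infty(0,1)$ equals $1$ near $1/2$. For $\omega$ close to $1$, \eqref{unif} gives $a_0(u)=\omega$ near $(x^*,T)$. Since $L_\omega V=(1+\omega)V_t-\omega f$ for $t<0$, we may take $\tilde V=2V/(1+\omega)$. The first term in \eqref{sing} is then a nonzero multiple of $f$, which is not $C^{1+\alpha}$ along $\Sigma$.

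\paragraph{A boundary singularity.}
Let $\alpha>1-3/p$, choose $\max\{1,2-3/p\}<\sigma<1+\alpha$, and put $x^*=0$. Let $\phi\ge0$ have compact support, equal $|t|^{1+\sigma/2}$ near $0$, and be smooth elsewhere. Let $U$ be the bounded solution of $U_t=U_{xx}$ for $x>0$, $t\in\R$, with $U(0,\cdot)=\phi$. Put
\[
V=U(x_1,t)-U(x_1,0),\qquad\tilde V=U(x_1/\sqrt\omega,t),\qquad a_0\equiv\omega .
\]
The Poisson formula gives
\[
U_{xt}(x,t)=-\int_0^\infty(\pi\tau)^{-1/2}e^{-x^2/(4\tau)}\phi''(t-\tau)\,d\tau ,
\]
which is bounded because $\sigma>1$. As $L_1V=U_t(x_1,0)$ does not depend on $t$, it follows that $r$ is Lipschitz and that (A1) holds with any $\mu<1$. Condition \eqref{third} holds because $\sigma/2+1/p>1-1/(2p)$.

By Lemma~\ref{decay} applied to $L_\omega\hat u=(\omega-1)\triangle\uact$, the function $u(t)$ is also $C^1$ close to $x_1$ for $t\ge1$, and it equals $\uact(t)$ before. So $u$ stays in $J$, and the values of $a_0$ outside $J$ play no role.

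Substituting $\tau=x^2\tau'$ and using dominated convergence, we find $U_{xt}(x,0)-U_{xt}(0,0)\sim C_1x^{\sigma-1}$ as $x\downarrow0$, with $C_1>0$. Hence $(\tilde V_t-V_t)(\cdot,0)$ is an affine function plus $(C_2+o(1))x_1^\sigma$, where $C_2=C_1(\omega^{-\sigma/2}-1)/\sigma\ne0$. Again \eqref{sing} is not $C^{1+\alpha}$ along $\Sigma$.

Since $\alpha\ge1-2/p$ implies $\alpha>1-3/p$, the two examples give the following.

\begin{proposition}
Let $p>d/2$, $p\ge1$, $0<\alpha<1$ and $\alpha\ge1-2/p$. There are data satisfying the printed hypotheses of \cite[Theorem 4.1]{KR} for every $T=2,3,\dots$, and smooth $a_0$ arbitrarily close to $\aact$ in $C^{2+\alpha}(J)$, for which the update $a_1$ given by \eqref{iter} does not belong to $C^{2+\alpha}(J)$. If $\alpha>1-d/p$, as is automatic for $d\ge3$, then $a_0-\aact$ can be taken with compact support in the interior of $J$.
\end{proposition}

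\end{document}
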